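# Short proofs of the fermionic Dyson expansion and of stochastic localization on loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Miehe showed that iterated heat-operator integrals are Berezin integrals of an analytic semigroup, which is given by a finite Dyson expansion. We prove this in about a page, without any generation theorem, perturbation theorem or evolution equation. We also give a short proof of their stochastic Duistermaat–Heckman formula, with the convergence rate $\sqrt t$.

## 1. The main theorem and what is new

Let $H\ge0$ be self-adjoint in a complex Hilbert space $\mathscr H$. Let $P_1,\dots,P_n$ be closed, densely defined operators such that $P_j(H+1)^{-a_j}$ is bounded for some $a_j\in(0,1)$. With $t\Delta_n=\{0\le s_1\le\dots\le s_n\le t\}$, put
$$
\Phi_t^H(P_1,\dots,P_n)=\int_{t\Delta_n}e^{-s_1H}P_1e^{-(s_2-s_1)H}\cdots P_ne^{-(t-s_n)H}\,ds .
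$$

Let $\Lambda_n$ be the exterior algebra on $\theta_1,\dots,\theta_n$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and set $e_0=e_n$. In $\Lambda_n\otimes\mathscr H\otimes\mathbb C^n$ define $A=1\otimes H\otimes1$ and
$$
B(\alpha\otimes f\otimes e_{k-1})=\theta_{n+1-k}\,\alpha\otimes P_{n+1-k}f\otimes e_k,\qquad 1\le k\le n. \tag{1}
$$
These are the operators $H^{(n)}$ and $P^{(n)}$ of [GM].

For a bounded operator $T$ on this space, let $\operatorname{Ber}(T)f\in\mathscr H$ be the coefficient of $\theta_1\cdots\theta_n\otimes e_n$ in $T(1\otimes f\otimes e_n)$. This is the fermionic integral of [GM] followed by their map $\pi^{(n)}_{\mathscr H}$. Their factor $\Lambda_n^*$ is evaluated at $1$, as in the proof of their Corollary 2.5.

The central result of [GM] is the following.

**Theorem A** ([GM, Theorem 2.4]). *The operator $-(A+B)$, with domain $\operatorname{Dom}A$, generates an analytic semigroup of angle $\pi/2$. For all $t\ge0$,*
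$$
e^{-t(A+B)}=e^{-tA}+\sum_{k=1}^n(-1)^k\Phi_t^A(\underbrace{B,\dots,B}_{k}),
\qquad
\operatorname{Ber}\big(e^{-t(A+B)}\big)=(-1)^n\Phi_t^H(P_1,\dots,P_n).
$$

**Previous proofs.** The proof in [GM] has three parts.

1. It obtains the semigroup from an integral formula for fractional powers and the perturbation theorem for analytic semigroups [EN, III.2.10]. The angle is read off from the proof of that theorem.
2. It identifies the semigroup with the Dyson sum, using Kato's theorem on inhomogeneous Cauchy problems, an induction on regularity, and uniqueness of solutions.
3. It computes every matrix entry of every Dyson term.

One can replace the second part by the Dyson–Phillips expansion for unbounded perturbations ([HP, Ch. XIII], [EN, §III.3]), but this moves the work into a general theorem. For matrices, the representation of such integrals by a block exponential is due to Van Loan [VL] and Carbonell, Jiménez and Pedroso [CJP].

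**What is new.** We start from the Dyson sum and check directly that it is the required semigroup. Three changes of variables suffice:

- dilating the simplex gives analyticity, with the full angle;
- cutting the simplex gives the semigroup law;
- integrating over its size gives the generator, including its domain.

These manipulations are classical in Dyson–Phillips theory. Our observation is that, because $B$ raises the exterior degree, they make up the whole proof. No infinite series, relative-bound estimate, sectorial resolvent estimate or regularity argument is needed. From semigroup theory we use only that the resolvent of the generator is the Laplace transform of the semigroup [EN, II.1.10].

Sections 3 and 4 treat the other headline result of [GM], stochastic localization. They are independent of Section 2. No result of [GM] is used in either proof.

## 2. Proof of Theorem A

Let $a=\max_j a_j$. By hypothesis $B(1+A)^{-a}$ is bounded; call its norm $M$. For $\operatorname{Re}z>0$ put
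$$V(z)=Be^{-zA}=B(1+A)^{-a}\cdot(1+A)^ae^{-zA},$$
and let $R=(1+A)^{-1}$. By the spectral theorem, $V$ is holomorphic in norm, and
$$
\|V(z)\|\le M\big(1+(\operatorname{Re}z)^{-a}\big),\qquad \int_0^\infty e^{-t}V(t)\,dt=BR. \tag{2}
$$
The bound uses $(1+\lambda)^ae^{-r\lambda}\le1+r^{-a}$ for $\lambda\ge0$ and $r>0$.

The bounded operators $V(z)$ and $BR$ raise the exterior degree by one. Hence **any product of $n+1$ of them is zero**.

**Step 1: dilate.** For $s\in\Delta_k$, let $r_0,\dots,r_k$ be the successive gaps between $0,s_1,\dots,s_k,1$. Put $D_0(z)=e^{-zA}$ and
$$
D_k(z)=z^k\int_{\Delta_k}e^{-zr_0A}\,V(zr_1)\cdots V(zr_k)\,ds,\qquad
T(z)=\sum_{k\ge0}(-1)^kD_k(z),\qquad T(0)=1 .
$$
Then $D_k=0$ for $k>n$, and $D_k(t)=\Phi_t^A(B,\dots,B)$ for $t>0$.

By (2), the integrand has norm at most $M^k(1+(\operatorname{Re}z)^{-a})^k(r_1\cdots r_k)^{-a}$. This is integrable, locally uniformly in $z$. So $T$ is holomorphic on $\operatorname{Re}z>0$, and
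$$
\|D_k(z)\|\le\Big(\frac{M|z|\,(1+(\operatorname{Re}z)^{-a})}{1-a}\Big)^k .
$$
In particular $\|T(t)\|$ grows at most polynomially. As $z\to0$ in any sector $|\arg z|\le\varphi<\pi/2$, we have $\|T(z)-e^{-zA}\|=O(|z|^{1-a})$, so $T(z)\to1$ strongly.

**Step 2: cut.** Let $t,t'>0$. Consider the part of $(t+t')\Delta_k$ where $s_j<t<s_{j+1}$, with $s_0=0$ and $s_{k+1}=t+t'$. On this part write
$$e^{-(s_{j+1}-s_j)A}=e^{-(t-s_j)A}e^{-(s_{j+1}-t)A}.$$
Its contribution to $D_k(t+t')$ then factors as $D_j(t)D_{k-j}(t')$. Summing over $j$ and $k$ gives $T(t+t')=T(t)T(t')$. The identity theorem extends this to the half-plane. Thus $T$ is an analytic semigroup of angle $\pi/2$. Let $G$ be its generator.

**Step 3: integrate.** As $t$ ranges over $(0,\infty)$ and $s$ over $t\Delta_k$, the $k+1$ gaps between $0,s_1,\dots,s_k,t$ range independently over the half-line. Their sum is $t$, and the Jacobian is $1$. Fubini's theorem and (2) give $\int_0^\infty e^{-t}D_k(t)\,dt=R(BR)^k$. Since $(BR)^{n+1}=0$,
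$$
(1-G)^{-1}=\int_0^\infty e^{-t}T(t)\,dt=R\sum_{k=0}^n(-BR)^k=R\,(1+BR)^{-1}.
$$
Taking ranges gives $\operatorname{Dom}G=\operatorname{Dom}A$. Taking inverses gives $1-G=(1+BR)(1+A)=1+A+B$. Hence $T(t)=e^{-t(A+B)}$, which is the first formula.

**Step 4: follow one vector.** The vector $D_k(t)(1\otimes f\otimes e_0)$ has exterior degree $k$, so only $k=n$ contributes to $\operatorname{Ber}T(t)$. By (1), the $n$ factors $B$, read from right to left, apply $\theta_nP_n,\ \theta_{n-1}P_{n-1},\ \dots,\ \theta_1P_1$ and carry $e_0$ to $e_n$. Therefore
$$
D_n(t)(1\otimes f\otimes e_0)=\theta_1\cdots\theta_n\otimes\Phi^H_t(P_1,\dots,P_n)f\otimes e_n .
$$
This gives the second formula. Both formulas are trivial at $t=0$. ∎

## 3. Stochastic localization: the statement

Let $X$ be a closed connected Riemannian spin manifold of dimension $d=2l$. Let $D$ be its Dirac operator and $p(t,x,y)$ the transition density of Brownian motion, whose generator is $\Delta/2$.

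Let $c$ be the quantization map from forms to spinor endomorphisms, with $c(v)^2=-|v|^2$. Write $[\alpha]$ for the coefficient of the volume form in $\alpha$. Then $\operatorname{Str}c(\alpha)=(-2i)^l[\alpha]$ [BGV, Ch. 3].

Fix $n\ge0$. For $0\le j\le n$, fix smooth forms $\omega_j'$ and $\omega_j''$ of degrees $k_j$ and $k_j+1$. For intervals $I\subset\{1,\dots,n\}$ define, with graded commutators,
$$
\begin{aligned}
P_{\{j\}}&=[D,c(\omega_j')]-c(d\omega_j')+c(\omega_j''),\\
P_{\{j,j+1\}}&=(-1)^{k_j}\big(c(\omega_j'\wedge\omega_{j+1}')-c(\omega_j')c(\omega_{j+1}')\big),
\end{aligned}
$$
and $P_I=0$ if $|I|\ge3$. In an orthonormal frame, write $P_I=\sum_\mu S_I(e_\mu)\nabla_{e_\mu}+V_I$.

Let $\gamma$ be a Brownian loop of duration $t$ at $x$, and let $\tau_r$ be spinor parallel transport along it. Define $\Psi_I$ by $\Psi_I(0)=0$ and the Itô differential
$$d\Psi_I(r)=\tau_r^{-1}\big(S_I(d\gamma_r)+V_I(\gamma_r)\,dr\big)\tau_r.$$
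With $\kappa=k_0+\sum_{j\ge1}(k_j-1)$, the random variable studied in [GM] is
$$
F_{x;t}=(t/2)^{\kappa/2}\,p(t,x,x)\,e^{-\frac18\int_0^t\operatorname{scal}(\gamma_r)dr}
\sum_{(I_1,\dots,I_m)}(-2)^m\operatorname{Str}\Big(c(\omega_0'(x))\int_{t\Delta_m}d\Psi_{I_1}\cdots d\Psi_{I_m}\;\tau_t^{-1}\Big).
$$
The sum runs over all partitions of $\{1,\dots,n\}$ into consecutive intervals. For $n=0$ it has one term, with $m=0$ and integral $1$.

### The loops

To speak of an $L^b$ limit as $t\to0$, one must couple loops of different durations. We do so by Brownian scaling.

Let $Q\to X$ be the spin frame bundle, with standard horizontal vector fields $L_1,\dots,L_d$. Choose a frame $u$ over $x$, measurably in $x$. Fix one Brownian motion $W$ in $\mathbb R^d$. For $0<t\le1$, put $\varepsilon=\sqrt t$ and solve
$$
dU_s=\varepsilon\sum_\mu L_\mu(U_s)\circ dZ_s^\mu,\qquad dZ_s=dW_s+\beta_s\,ds,\qquad U_0=u,\quad Z_0=0,
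$$
where $\gamma_{ts}$ denotes the base point of $U_s$ and
$$
\beta_s=\varepsilon\,U_s^{-1}\nabla_y\log p\big(t(1-s),y,x\big)\big|_{y=\gamma_{ts}}.
$$
This is the usual Brownian bridge equation, with time rescaled to $[0,1]$. Its solution is a semimartingale on the closed interval, and $\gamma$ is a Brownian loop with horizontal lift $U$ and anti-development $\varepsilon Z$ [Hs, §§5.4–5.5]. Thus $d\gamma$ above means $\varepsilon U_s\,dZ_s$.

Let $Y$ be the Euclidean bridge driven by the same noise:
$$dY_s=dW_s-\frac{Y_s}{1-s}\,ds,\qquad Y_0=Y_1=0.$$
Let $\Omega_{\mu\nu}=\langle R^{TX}(\cdot,\cdot)e_\mu,e_\nu\rangle$ be the curvature 2-forms in the frame $u$. Put
$$
\Theta=\frac12\sum_{\mu,\nu}\Omega_{\mu\nu}\int_0^1Y^\mu\,dY^\nu,\qquad
\hat A(X)={\det}^{1/2}\frac{\Omega/2}{\sinh(\Omega/2)} .
$$

**Theorem B.** *Let*
$$F_x=\frac{(-1)^n2^{2n}}{n!\,(2\pi i)^l}\,\big[\omega_0'\wedge\omega_1''\wedge\dots\wedge\omega_n''\wedge e^{\Theta}\big]_x .$$
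*For each $b\in[1,\infty)$ there is a constant $C_b$ such that*
$$\sup_{x\in X}\|F_{x;t}-F_x\|_{L^b}\le C_b\sqrt t\qquad(0<t\le1).$$
*Moreover,*
$$\mathbb E F_x=\frac{(-1)^n2^{2n}}{n!\,(2\pi i)^l}\,\big[\hat A(X)\wedge\omega_0'\wedge\omega_1''\wedge\dots\wedge\omega_n''\big]_x .$$

This is [GM, Theorem 4.1], with the coupling specified and a rate added.

**Why the coupling must be specified.** In [GM], all loops are adapted and Markov for one right-continuous filtration $(\mathscr F_r)$. Read literally, this makes any $L^2$ limit both $\mathscr F_0$-measurable and independent of $\mathscr F_0$, hence constant. But the law of $F_{x;t}$ does not depend on the realization of the loop, and by Theorem B it tends to the law of $F_x$. On the round $S^2$, with $n=0$ and $\omega_0'=1$, this is a nonzero multiple of Lévy's area. So their statement must be read with a coupling such as ours, whose filtration is rescaled with $t$. For every realization, Theorem B gives convergence of the expectations, and of the laws in each Wasserstein distance of finite order, at rate $\sqrt t$.

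**Previous work and method.** The proof in [GM] quotes Hsu's asymptotics for Brownian holonomy. It then compares moment estimates with Patodi orders term by term, separately for $n=0$, $n=1$ and $n\ge2$. The deterministic localization formula is due to Güneysu and Ludewig [GL], with a short proof by Ludewig and Yi [LuY]; it does not give convergence of random variables. The case $n=0$ goes back to Bismut [Bi]; see also [Hs, Ch. 7].

We apply Getzler's rescaling [Ge] along each path. Each integrator $\Psi_I$ then has a deterministic limit that is linear in time, and the case analysis disappears. We also prove the holonomy asymptotics, by a stochastic Taylor expansion. Such expansions are familiar in probabilistic index theory; see for example [Ba].

## 4. Proof of Theorem B

Besides Itô calculus and basic spin geometry, we use three standard scalar facts. Let $0<r\le1$ and $\rho=\operatorname{dist}(x,y)$.

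**(F1)** One has $p(r,x,y)\le Cr^{-l}e^{-\rho^2/(Cr)}$ [LiY], and $|\nabla_y\log p(r,y,x)|\le C/r$ [Hs, Theorem 5.5.3].

**(F2)** Put $q=(2\pi r)^le^{\rho^2/(2r)}p$. Then $|q(r,x,x)-1|\le Cr$, and there is $\rho_0>0$ such that $|\nabla_y\log q|\le C$ for $\rho\le\rho_0$. This follows from the leading term of the heat kernel expansion, in the $C^1$ form of [Lu, Theorem 1.1].

**(F3)** Lévy's area formula [Le] states that, for small real antisymmetric matrices $M$,
$$\mathbb E\exp\Big(\frac12\sum_{\mu,\nu} M_{\mu\nu}\int_0^1Y^\mu dY^\nu\Big)={\det}^{1/2}\frac{M/2}{\sinh(M/2)}.$$

Since 2-forms commute, comparing Taylor coefficients in (F3) gives $\mathbb Ee^\Theta=\hat A(X)$. This proves the formula for $\mathbb EF_x$. It remains to prove the estimate.

We write $O(\varepsilon^k)$ for a random quantity whose $L^b$ norm is at most $C_b\varepsilon^k$ for every finite $b$, uniformly in $t$, $u$ and the time $s$. By Hölder's inequality these orders multiply. We use $u$ to identify the fibres at $x$ with their Euclidean models, and regard forms as smooth functions on $Q$.

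### Step 1. The loop is nearly Euclidean

Shrink $\rho_0$ so that $2\rho_0$ is less than the injectivity radius. Choose a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,\rho_0]$ and supported in $[0,2\rho_0)$. For a frame $U$ over $y$, set
$$v(U)=\chi(\rho)\,U^{-1}\nabla_y(\rho^2/2).$$
Then $|v|\le\rho$, $v(u)=0$ and $L_\mu v(u)=e_\mu$. Moreover,
$$
\big|U^{-1}\nabla_y\log p(r,y,x)+v(U)/r\big|\le C(1+\rho^2/r). \tag{3}
$$
For $\rho\le\rho_0$ this is (F2). For $\rho>\rho_0$ both terms on the left are at most $C/r$, by (F1).

The point $\gamma_{ts}$ has density $p(ts,x,y)\,p(t(1-s),y,x)/p(t,x,x)$. By (F1) and (F2), the factor with the larger time is at most $Cp(t,x,x)$. The Gaussian bound on the other factor gives
$$\|\operatorname{dist}(x,\gamma_{ts})\|_{L^b}\le C_b\,\varepsilon\sqrt{1-s}.$$
Inserting this in (3), with $r=t(1-s)$, yields
$$
\beta_s=-\frac{v(U_s)}{\varepsilon(1-s)}+O(\varepsilon),\qquad \|\beta_s\|_{L^b}\le C_b(1-s)^{-1/2}. \tag{4}
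$$
The drift of $Y$ obeys the same integrable bound. Apply the Burkholder–Davis–Gundy inequality to $dW$, and the Hölder and Minkowski inequalities to the drifts. This gives the following rule.

**(I)** *If $K=O(\varepsilon^k)$ is continuous and adapted, then $\int_0^sK\,dZ^\mu$, $\int_0^sK\,dY^\mu$ and $\int_0^sK\,dr$ are $O(\varepsilon^k)$.*

Let $\phi$ be a smooth function on $Q$, possibly depending smoothly on $u\in Q$. Itô's formula reads
$$
\phi(U_s)=\phi(u)+\varepsilon\sum_\nu\int_0^sL_\nu\phi(U_r)\,dZ_r^\nu+\frac{\varepsilon^2}2\sum_\nu\int_0^sL_\nu^2\phi(U_r)\,dr. \tag{5}
$$
By (I) and compactness of $Q$, we get $\phi(U_s)=\phi(u)+O(\varepsilon)$. Using this for $L_\nu\phi$ in (5) gives
$$
\phi(U_s)=\phi(u)+\varepsilon\sum_\nu L_\nu\phi(u)\,Z_s^\nu+O(\varepsilon^2). \tag{6}
$$

In particular $v(U_s)=\varepsilon Z_s+O(\varepsilon^2)$, so (4) gives $(1-s)\beta_s+Z_s=O(\varepsilon)$. The process $\xi=Z-Y$ is absolutely continuous, starts at $0$, and satisfies $(1-s)\dot\xi_s+\xi_s=(1-s)\beta_s+Z_s$. Hence
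$$\xi_s=(1-s)\int_0^s\frac{(1-r)\beta_r+Z_r}{(1-r)^2}\,dr=O(\varepsilon).$$
Integrating by parts, and using $Y_0=Y_1=0$ and (I), we obtain
$$
\int_0^1Z^\mu dZ^\nu-\int_0^1Y^\mu dY^\nu=\int_0^1\xi^\mu dZ^\nu-\int_0^1\xi^\nu dY^\mu=O(\varepsilon). \tag{7}
$$

### Step 2. The holonomy

Let $u(z)$ be the image of $u$ under the time-one flow of $\sum_\mu z^\mu L_\mu$. Define a smooth matrix-valued function $f$ on $Q$ by
$$f(u(z)h)=\chi(|z|)\,h\qquad(|z|<2\rho_0,\ h\in\operatorname{Spin}(d)),$$
and by $f=0$ elsewhere. Since $U_1=u\tau_t$, we have $f(U_1)=\tau_t$.

For small $z$, $f(u(z))=1$. Hence $L_\nu f(u)=0$, and $L_\mu L_\nu f(u)$ is antisymmetric in $\mu,\nu$. The vertical part of $[L_\mu,L_\nu]$ is minus the curvature, and the spinor curvature on $(e_\mu,e_\nu)$ is $\frac12c(\Omega_{\mu\nu})$. Therefore
$$L_\mu L_\nu f(u)=\tfrac12[L_\mu,L_\nu]f(u)=-\tfrac14c(\Omega_{\mu\nu}).$$
Apply (5) to $f$, expand its integrands by (6), and use (7):
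$$
\tau_t=1-\frac{t}{4}\sum_{\mu,\nu}c(\Omega_{\mu\nu})\int_0^1Z^\mu dZ^\nu+O(\varepsilon^3)=1-\frac t2c(\Theta)+O(\varepsilon^3).
$$
Since $\tau_t$ is unitary and $c(\Theta)$ is skew-adjoint,
$$
\tau_t^{-1}=1+\frac t2c(\Theta)+O(\varepsilon^3). \tag{8}
$$

### Step 3. Rescaling

Put $\eta=\sqrt{t/2}$. Define a linear isomorphism $\sigma$ by $\sigma(c(\alpha))=\eta^{-k}\alpha$ for $k$-forms $\alpha$. Its norm is at most $C\varepsilon^{-d}$. Let $*$ be the product on forms defined by $\sigma(aa')=\sigma(a)*\sigma(a')$. Clifford and exterior products differ by terms whose degree is lower by at least two. Together with the formula for $\operatorname{Str}c(\alpha)$, this gives
$$
|\alpha*\alpha'-\alpha\wedge\alpha'|\le Ct\,|\alpha||\alpha'|,\qquad \operatorname{Str}a=(-it)^l[\sigma(a)]. \tag{9}
$$

*The rescaled holonomy.* The group $\operatorname{Spin}(d)$ is compact and connected, with Lie algebra $c(\Lambda^2\mathbb R^d)$. So we can write $\tau_t^{-1}=e^\lambda$, with $\lambda$ chosen measurably in this Lie algebra and $|\lambda|\le C|\tau_t^{-1}-1|=O(\varepsilon^2)$. As $\lambda$ is skew-adjoint, in operator norm
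$$\Big|e^\lambda-\sum_{k\le N}\lambda^k/k!\Big|\le|\lambda|^{N+1}.$$

Taking $N=1$ and using (8) gives $\lambda=\eta^2c(\Theta)+O(\varepsilon^3)$. Since $\lambda$ has pure degree two, $\sigma(\lambda)=\Theta+O(\varepsilon)$.

Taking $N=l$ gives a remainder $O(\varepsilon^{d+2})$, whose image under $\sigma$ is $O(\varepsilon^2)$. By (9),
$$
\sigma(\tau_t^{-1})=e^\Theta+O(\varepsilon). \tag{10}
$$

*The rescaled integrators.* For a $k$-form $\alpha$ and a vector $w$, the Clifford relations give
$$c(w)c(\alpha)=c(w\wedge\alpha-\iota_w\alpha),\qquad(-1)^kc(\alpha)c(w)=c(w\wedge\alpha+\iota_w\alpha).$$
Substituting $D=\sum_\mu c(e_\mu)\nabla_{e_\mu}$ in the definition of $P_{\{j\}}$, we find
$$P_{\{j\}}=-2\sum_\mu c(\iota_{e_\mu}\omega_j')\nabla_{e_\mu}+c(d^\dagger\omega_j')+c(\omega_j'').$$
Put $w_I=\sum_{j\in I}(k_j-1)$ and $N_I(s)=\eta^{w_I}\sigma(\Psi_I(ts))$. Since $t\eta^{-2}=2$,
$$
dN_{\{j\}}=-2\varepsilon\sum_\mu\iota_{e_\mu}\omega_j'(U_s)\,dZ_s^\mu+\big(t\,d^\dagger\omega_j'+2\omega_j''\big)(U_s)\,ds .
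$$
If $|I|=2$, then $P_I$ is $c$ of a form of degree at most $w_I$, so $dN_I=O(\varepsilon^2)\,ds$. Thus in all cases
$$
dN_I=\big(\alpha_I+O(\varepsilon)\big)ds+\sum_\mu O(\varepsilon)\,dZ^\mu,\qquad
\alpha_I=\begin{cases}2\omega_j''(x),&I=\{j\},\\0,&|I|\ge2.\end{cases}
$$

Fix a partition $(I_1,\dots,I_m)$. Its rescaled iterated integrals are $J_0=1$ and $J_k(s)=\int_0^sJ_{k-1}*dN_{I_k}$. Induction on $k$, using (I) and (9), gives
$$
J_k(s)=\frac{s^k}{k!}\,\alpha_{I_1}\wedge\dots\wedge\alpha_{I_k}+O(\varepsilon). \tag{11}
$$

### Step 4. Conclusion

For every partition, $\kappa=k_0+w_{I_1}+\dots+w_{I_m}$. By (9), the definition of $F_{x;t}$ therefore reads
$$
F_{x;t}=(-it)^lp(t,x,x)\,e^{-\frac18\int_0^t\operatorname{scal}(\gamma_r)dr}\sum_{(I_1,\dots,I_m)}(-2)^m\big[\omega_0'(x)*J_m(1)*\sigma(\tau_t^{-1})\big].
$$
By (F2), the factor before the sum is $(2\pi i)^{-l}+O(\varepsilon^2)$. By (11), $J_m(1)=O(\varepsilon)$ unless every interval is a singleton. In that case $m=n$ and
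$$J_n(1)=\frac{2^n}{n!}\,(\omega_1''\wedge\dots\wedge\omega_n'')(x)+O(\varepsilon).$$
Together with (9) and (10), this gives $F_{x;t}=F_x+O(\varepsilon)$. ∎
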